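\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Whitehead groups of hyperbolic reflection groups.]
{Whitehead groups of hyperbolic reflection groups and Nil-groups of finite groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Whitehead group of every reflection group of finite covolume in
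$\mathbb H^3$. Earlier computations, including those for seven of the 32 simplex
groups, involved undetermined Bass Nil-groups of dihedral groups. We show that for
every finite group $G$, the exponent of $NK_0(\Z G)$ and of $NK_1(\Z G)$ is exactly
$|G|$ divided by the product of its prime divisors. We also find the isomorphism
type of $NK_1(\Z G)$ at all odd primes, and at the prime $2$ for a class of groups
containing the dihedral groups.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the Whitehead group of the group $\Gamma$ generated by
the reflections in the faces of a finite volume Coxeter polyhedron
$P\subset\mathbb H^3$. For positive integers $n$ and $N$, put
$$\epsilon(n)=n\Big/\prod_{p\mid n}p,\qquad
\A(N)=\bigoplus_{d\mid N}\ \bigoplus_\infty \Z/d,$$
where $p$ runs over primes and $\bigoplus_\infty$ is a countably infinite sum. Let
$\delta(n)$ be the number of divisors of $n$. Write $\pi/m_e$ for the dihedral angle
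at an edge $e$ of $P$, and call $e$ {\it periodic} if the geodesic containing it has
infinite stabilizer in $\Gamma$. All edges of a compact $P$ are periodic, and an
edge with $m_e\geq4$ is periodic exactly when it is compact.

\begin{theorem}\label{main}
There is an isomorphism $Wh(\Gamma)\cong \Z^r\oplus\A(N)$, where
$$r=3\sum_e\big(\lfloor m_e/2\rfloor+1-\delta(m_e)\big),\qquad
N=\lcm\{\epsilon(2m_e): e\text{ periodic}\}.$$
The cokernel of
$H_0^\Gamma(E_{\mathcal{FIN}}(\Gamma);\mathbb K\Z^{-\infty})\to K_0(\Z\Gamma)$ has
exponent exactly $N$.
\end{theorem}

Lafont and Ortiz \cite{LO} treated the 32 cases in which $P$ is a simplex. In seven
of them the answer involves the Nil-groups of $D_4$ (throughout, $D_n$ is dihedral
of order $2n$). Weibel \cite{W09} computed $NK_0(\Z D_4)$ and showed that
$NK_1(\Z D_4)$ has exponent $2$ or $4$. Lafont, Prassidis and Wang \cite{LPW} narrowed
the latter group down to three possibilities. For general $P$, Lafont, Magurn and
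Ortiz \cite{LMO} computed $K_{-1}(\Z\Gamma)$ and the rank $r$, and expressed
$Wh(\Gamma)$ in terms of the groups $NK_1(\Z D_n)$. The new part of
Theorem \ref{main} is thus the torsion. It comes from a result on arbitrary
finite groups.

\begin{theorem}\label{nil}
Let $G$ be a finite group.
\begin{enumerate}
\item Both $NK_0(\Z G)$ and $NK_1(\Z G)$ have exponent exactly $\epsilon(|G|)$.
\item For every automorphism $\alpha$ of $G$, the Farrell Nil-group
$NK_1(\Z G,\alpha)$ contains an element of order $\epsilon(|G|)$.
\item The $p$-primary parts of $NK_1(\Z G)$ and $\A(\epsilon(|G|))$ are isomorphic
for every odd prime $p$. The same holds for $p=2$ if a Sylow $2$-subgroup of $G$ has
order at most $4$, or is dihedral, semidihedral or generalized quaternion.
\end{enumerate}
In particular $NK_1(\Z D_n)\cong\A(\epsilon(2n))$ for all $n$, and
$NK_1(\Z D_4)\cong\bigoplus_\infty(\Z/2\oplus\Z/4)$.
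\end{theorem}

Harmon \cite{Ha} proved that $NK_0(\Z G)$ and $NK_1(\Z G)$ vanish when $|G|$ is
square-free (see also \cite{HL}). Part (1) contains the converse for all finite
groups. For $NK_1$ of abelian groups, the converse was recently completed by
Nicholson \cite{Ni}, following Martin \cite{Ma} and Weibel \cite{W09}. Chinburg,
Pappas and Taylor \cite{CPT} recently proved that $NK_n(\Z G)$ has finite exponent
for every $n$, with bounds that are not sharp. Part (1) gives the exact value for
$n=0,1$. For Sylow $2$-subgroups not listed in (3), we obtain only the exponent of
the $2$-primary part.

The proof has four steps:
\begin{enumerate}
\item bound the exponent from above, by reducing to cyclic groups (Section 3),
\item find generators for $K_2$ of truncated polynomial rings over a group ring
(Section 4),
\item check on these generators a congruence between two transfer maps (Section 5),
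\item use the congruence to find the orders of explicit elements of the Nil-groups
(Section 6).
\end{enumerate}
The elements in the last step are values of an analogue of the Swan homomorphism,
which is set up in Section 2. The model for this plan is the work of Ullom \cite{Ul}
and Taylor \cite{Ta} on class groups of $p$-groups. In Section 7 we deduce Theorem
\ref{main}, and characterize the word hyperbolic groups with finitely generated
Whitehead group. The seven simplex groups are listed in Table 1, and the Appendix
works out two of them.

\section{Symbols and the Swan homomorphism.}

Fix a prime $p$, and let $R=\Z_p\la t\ra$ be the $p$-adic completion of $\Z[t]$. For
a ring $S$ of polynomials, truncated polynomials or power series in $t$, we write
$K_i(S,t)$ for the kernel of evaluation at $t=0$. It is also the quotient of $K_i(S)$
by the $K$-theory of the constants. We write $K_2$ additively.

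\subsection{Symbols.}
In a commutative ring $S$, the Dennis--Stein symbol $\la a,b\ra\in K_2(S)$ is defined
when $1-ab$ is a unit. These symbols satisfy
$$\la a,b\ra=-\la b,a\ra,\quad \la a,b\ra+\la a,c\ra=\la a,b+c-abc\ra,\quad
\la a,bc\ra=\la ab,c\ra+\la ac,b\ra.$$
If $I$ is an ideal in the Jacobson radical, the symbols with $a\in I$ generate the
kernel of $K_2(S)\to K_2(S/I)$; see \cite[III.5.11]{W13}. For a non-zero-divisor $b$
and a unit $u\equiv1\bmod b$, put $\{u,b\}=\la(1-u)/b,b\ra$. This becomes the
Steinberg symbol after inverting $b$. It is multiplicative in $u$, and
$$\{1-b,b\}=0,\qquad \{u,bc\}=\{u,b\}+\{u,c\}\quad\text{if }u\equiv 1\bmod bc.$$
We keep the same notation for images in quotient rings. For $S=R$ and $u\in1+pR$, the
image of $\{u,b\}$ in $K_2(R/p^N)$ is killed by $p^N$, because
$1-u^{p^N}\in p^N(1-u)R$.

\subsection{Localization.}
Let $A$ be $\Z G$, or a $\Z_p$-order in a semisimple $\Q_p$-algebra, and let
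$A\la t\ra$ be the $p$-adic completion of $A[t]$. As $A[1/p]$ is regular, Karoubi's
Mayer--Vietoris sequence for this completion \cite[V.7]{W13} gives an exact sequence
\begin{equation}\label{MV}
K_{i+1}(A\la t\ra,t)\to K_{i+1}(A\la t\ra[1/p],t)\xrightarrow{\ \partial\ }
NK_i(A)\to K_i(A\la t\ra,t).
\end{equation}
If $O$ is the ring of integers of a finite extension of $\Q_p$, with residue field
$\mathbb F$, then Quillen's localization sequence and the equality
$K_*(\mathbb F[t])=K_*(\mathbb F)$ give
\begin{equation}\label{loc}
K_{i+1}(O\la t\ra,t)\cong K_{i+1}(O\la t\ra[1/p],t).
\end{equation}
By \cite{W81a}, $NK_i(\Z G)$ is a torsion group with $p$-primary part
$NK_i(\Z_{(p)}G)$. Comparing Mayer--Vietoris sequences identifies this part with
$NK_i(\Z_pG)$.

\subsection{Characters.}
Let $S$ be a commutative $\Z_p$-algebra. Tensoring over $\Z_pG$ with a
$\Z_pG$-lattice defines a map $K_i(SG)\to K_i(S)$, additive on exact sequences of
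lattices. Swan's theorem $G_0(\Z_pG)\cong G_0(\Q_pG)$ \cite[(39.10)]{CR} shows that
this map depends only on the character of the lattice. So the character $\chi$ of any
virtual $\Q_pG$-module defines
$$\chi_*:K_i(SG)\to K_i(S),$$
naturally in $S$. On elements coming from a subgroup $B$, it agrees with
$(\chi|_B)_*$. For the regular character $\rho_G$ it is the transfer.

\subsection{The Swan homomorphism.}
The idempotent $e_G=|G|^{-1}\sum_{g\in G} g$ splits off a factor $R[1/p]$ of
$R[1/p]G$. For $z\in K_{i+1}(R,t)$, let $ze_G\in K_{i+1}(R[1/p]G,t)$ be equal to $z$
on this factor and to zero on its complement. Define
$$\sigma_G:K_{i+1}(R,t)\to NK_i(\Z G),\qquad \sigma_G(z)=\partial(ze_G).$$

\begin{lemma}\label{swan}
\begin{enumerate}
\item For $H\leq G$, we have $\res_H\circ\,\sigma_G=\sigma_H$.
\item If $p^Ne_G\in\Z_pG$, and $z\in K_2(R,t)$ vanishes in $K_2(R/p^N)$, then
$\sigma_G(z)=0$.
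\item If $\sigma_G(z)=0$, there is $\xi\in K_{i+1}(RG,t)$ with
$\chi_*\xi=(\chi,1)\,z$ for all $\chi$. Here $(\chi,1)$ is the multiplicity of the
trivial character.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $z\mapsto ze_G$ is induced by giving modules the trivial $G$-action, and
restriction of scalars commutes with completion and localization. This proves (1).
In (2), $z$ is a sum of symbols $\pm\la a,b\ra$ with $a\in p^NR$. The element
$\la a,b\ra e_G$ is the image of the symbol $\la ae_G,b\ra$, formed in the center of
$RG$, so $\partial$ kills it. In (3), the sequence \eqref{MV} lifts $ze_G$ to some
$\xi$. The required identity holds over $R[1/p]$, and hence over $R$ by \eqref{loc}.
\end{proof}

\section{An upper bound for the exponent.}

In this section $i$ is $0$ or $1$. Induction methods were applied to these Nil-groups
in \cite{Ha}, \cite{HL} and \cite{CPT}. To get a sharp bound we need a sharp estimate
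for cyclic groups, and an inductive step that costs only one factor of $p$.

\begin{proposition}\label{cyclic}
Let $O$ be the ring of integers of a finite unramified extension of $\Q_p$, and let
$C=\la g\ra$ have order $p^k>1$. Then $q=p^{k-1}$ annihilates $NK_i(OC)$.
\end{proposition}

\begin{proof}
Put $A=OC$, with residue field $\mathbb F$. The kernel of $A\la t\ra\to\mathbb F[t]$
lies in the Jacobson radical, so $K_0(A\la t\ra)=\Z$ and $SK_1(A\la t\ra)=0$. Also
$NK_1(A)\subset SK_1(A[t])$, since $A$ is reduced. Hence $\partial$ is onto in
\eqref{MV}.

Let $O_j=O[\zeta_{p^j}]$ for $0\leq j\leq k$, with uniformizer $\pi_j$. The ring $A$
embeds in $\prod O_j$ and surjects onto each factor. By \eqref{loc}, the source of
$\partial$ is $\bigoplus_jK_{i+1}(O_j\la t\ra,t)$. The $j$-th summand dies modulo
$\pi_j$. It therefore lies in the group generated by the units $1-a$ (if $i=0$) or
the symbols $\la a,b\ra$ (if $i=1$), with $a\in\pi_jO_j\la t\ra$. Taking $b=1$ in the
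first case, we have $(1-a)^q=1-a'$, respectively $q\la a,b\ra=\la a',b\ra$, where
$$a'=\sum_{l=1}^q(-1)^{l-1}\binom ql a^lb^{l-1}.$$

\noindent{\bf Claim:} The element $\tilde a\in\prod O_j\la t\ra$ with $j$-th
coordinate $a'$ and all other coordinates zero lies in $A\la t\ra$.

\vskip 5pt

Normalize the valuation by $v(p)=1$. If $v(l)=s$, the $l$-th term of $a'$ has
valuation at least $k-1-s+p^sv(\pi_j)$. For $j=0$ this is at least $k$, and
$p^ke_C\in A$. For $j\geq1$, put $d=s-j+1$. The lower bound then reads
$$k-j-d+\frac{p^d}{p-1}\ \geq\ k-j+\frac1{p-1},$$
an inequality that holds for every integer $d$. So $a'$ is divisible by
$p^{k-j}(1-\zeta_p)$. But $(1-g^{p^{j-1}})\sum_{c\in\la g^{p^j}\ra}c$ is an element
of $A$ whose $j$-th coordinate is $p^{k-j}(1-\zeta_p)$ and whose other coordinates
vanish. This proves the Claim.

\vskip 5pt

The element $\tilde a$ lies in the radical of $A\la t\ra$. Lift $b$ to
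$\tilde b\in A\la t\ra$. Then $q$ times our generator is the image of $1-\tilde a$,
respectively of $\la\tilde a,\tilde b\ra$, and so its boundary is zero.
\end{proof}

\begin{corollary}\label{upper}
For every finite group $G$, the integer $\epsilon(|G|)$ annihilates $NK_i(\Z G)$.
\end{corollary}

\begin{proof}
Let $q(G)$ be the $p$-part of $\epsilon(|G|)$. We show by induction on $|G|$ that
$q(G)$ kills the $p$-group $NK_i(\Z_pG)$. The ring $G_0(\Z_pG)\cong G_0(\Q_pG)$ acts
on this group, and $\Ind_H^G1$ acts by restriction to $H$ followed by induction. By
the $p$-local form of Solomon's induction theorem, the trivial character is a
$\Z_{(p)}$-combination of characters $\Ind_H^G1$ with $H$ a $p$-hyperelementary
subgroup. So we may assume that $G=C\rtimes L$, with $C$ cyclic of order prime to $p$
and $L$ a $p$-group.

Suppose that $L$ is not cyclic. Then $G$ has a quotient $G/G'\cong(\Z/p)^2$. If
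$H_0,\dots,H_p$ are the subgroups strictly between $G'$ and $G$, then
$$p\cdot1=\sum_{j=0}^p\Ind_{H_j}^G1-\Ind_{G'}^G1.$$
By induction $q(G)/p$ kills the Nil-groups of $G'$ and of all the $H_j$. Hence $q(G)$
kills that of $G$.

Suppose that $L$ is cyclic. The ring $\Z_pC$ is a product of unramified rings $O$,
permuted by $L$. So $\Z_pG$ is a product of matrix rings over skew group rings
$O\rtimes L_1$, where $L_1\leq L$ is the stabilizer of $O$. Let $L_0$ be the kernel
of the action of $L_1$ on $O$, and let $O'$ be the fixed ring. Then $O\rtimes L_1$ is
a cyclic algebra for the unramified Galois extension $O'L_0\subset OL_0$. These are
complete local rings with finite residue fields, so every unit is a norm, and
$O\rtimes L_1$ is a matrix ring over $O'L_0$. If $L_0=1$ it is regular. Otherwise
apply Morita invariance and Proposition \ref{cyclic}.
\end{proof}

\section{$K_2$ of truncated polynomial rings.}

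We begin with a lemma on square-zero ideals. Results of this type go back to Kassel
\cite{Ka}; we prove the form that we need. Hochschild homology is taken over $\Z$.

\begin{lemma}\label{sq}
Let $I$ be a two-sided ideal of a ring $S$, with $I^2=0$. Let $\mathcal K$ be the
kernel of $K_2(S)\to K_2(S/I)$, and let $\mathcal C\subset\mathcal K$ be generated by
the commutators $[x_{12}(a),x_{21}(b)]$ with $a,b\in I$. There is a natural
surjection $HH_1(S,I)\to\mathcal K/\mathcal C$.
\end{lemma}

\begin{proof}
The kernel $X$ of $\St(S)\to\St(S/I)$ is normally generated by the $x_{ij}(a)$,
$a\in I$. It maps to the abelian group of matrices congruent to $1$ modulo $I$, with
central kernel $\mathcal K$. Recall that an element of $\St(S)$ lying over a diagonal
matrix $(d_i)$ conjugates $x_{ij}(r)$ to $x_{ij}(d_ird_j^{-1})$. Together with the
Steinberg relations, this shows that for $a\in I$ and $y\in X$, the commutator
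$[x_{ij}(a),y]$ depends only on the $(j,i)$ entry of $y$. Permuting indices, we get
$[X,X]=\mathcal C$. In additive notation,
$$X/\mathcal C=\mathcal D\oplus\bigoplus_{i\neq j}x_{ij}(I),$$
where $\mathcal D$ consists of the elements lying over diagonal matrices.

Let $h_{ij}(a,r)$ be the $\mathcal D$-component of $x_{ji}(r)x_{ij}(a)x_{ji}(-r)$. It
lies over $1-arE_{ii}+raE_{jj}$. Conjugation by $x_{kl}(r)$ preserves the
$\mathcal D$-component of an element of $\mathcal D$. It creates no
$\mathcal D$-component from $x_{ij}(a)$ unless $(k,l)=(j,i)$. Consequently the
$h_{ij}(a,r)$ are biadditive and generate $\mathcal D$. For distinct $i,j,k$,
conjugate $x_{ij}(a)$ by the two sides of
$x_{jk}(r)x_{ki}(s)=x_{ji}(rs)x_{ki}(s)x_{jk}(r)$. Comparing $\mathcal D$-components
gives
\begin{equation}\label{hrel}
h_{ij}(a,rs)=h_{ik}(ar,s)+h_{kj}(sa,r).
\end{equation}
With $c_{ij}(a)=h_{ij}(a,1)$, this has the special cases
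$$h_{ij}(a,r)=h_{ik}(a,r)+c_{kj}(ra)=c_{ik}(ar)+h_{kj}(a,r),\qquad
c_{ij}=c_{ik}+c_{kj}.$$
They show that $h(a,r)=h_{1j}(a,r)-c_{1j}(ra)$ is independent of $j$, and that every
element of $\mathcal D$ has the form $\sum_lh(a_l,r_l)+\sum_{j\neq1}c_{1j}(b_j)$.
Such an element lies over the identity matrix exactly when all $b_j=0$ and
$\sum(a_lr_l-r_la_l)=0$. Finally, \eqref{hrel} becomes $h(a,rs)=h(ar,s)+h(sa,r)$. So
$a\otimes r\mapsto h(a,r)$ kills Hochschild boundaries, and maps the cycles onto
$\mathcal K/\mathcal C$.
\end{proof}

For a finite group $H$, put $S_n(H)=\Z_pH[t]/(t^n)$. The generators in the next
statement are those suggested by the relation between curves in $K$-theory and
topological Hochschild homology \cite{He}. The proof does not use that relation.

\begin{proposition}\label{gen}
Let $q$ be a power of $p$. The group $K_1(S_n(H),t)/q$ is generated by the units
$1-gt^m$, where $g\in H$ and $m\geq1$. The group $K_2(S_n(H),t)/q$ is generated by
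the symbols
$$\{1-gt^m,t\}\quad\text{and}\quad\{1-gt^m,h\},\qquad g,h\in H,\quad gh=hg,\quad m\geq 1,$$
formed in the power series rings $\Z_pB[[t]]$ of abelian subgroups $B$.
\end{proposition}

\begin{proof}
For $K_1$, filter the group $1+tS_n(H)$ by powers of $t$; each quotient is the
additive group $\Z_pH$. For $K_2$, put $S=S_{n+1}(H)$ and $I=t^nS$, with $n\geq1$,
and let $\mathcal K$ be as in Lemma \ref{sq}.

\vskip 5pt

\noindent{\bf Claim 1:} The statement holds if $H$ is abelian.

\vskip 5pt

The map $K_2(S_{n+1}(H),t)\to K_2(S_n(H),t)$ is onto, because Dennis--Stein symbols
lift. By induction on $n$, it is enough to generate $\mathcal K/q$. The group
$\mathcal K$ is generated by the symbols $\la a,r\ra$ with $a\in I$, and these are
additive in $a$. We have $\la a,tr\ra=\la ar,t\ra$ and
$$\la a,r+r'\ra=\la a,r\ra+\la a,r'\ra+\la a,arr'\ra.$$
So modulo the symbols $\la a,t\ra$, the symbol $\la a,r\ra$ is biadditive and depends
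only on $r$ modulo $t$. Hence $\mathcal K/q$ is generated by the
$\la gt^n,t\ra=\{1-gt^{n+1},t\}$ and the $\la gt^n,h\ra=\{1-ght^n,h\}$.

\vskip 5pt

\noindent{\bf Claim 2:} In general, $K_2(S_n(H),t)$ is generated by the images of the
groups $K_2(S_n(B),t)$, for $B\leq H$ abelian.

\vskip 5pt

Elements coming from abelian subgroups lift from $S_n$ to $S_{n+1}$. By induction on
$n$, it is therefore enough to treat $\mathcal K$, and we use Lemma \ref{sq}. The
commutator $[x_{12}(a),x_{21}(b)]$ is biadditive, so take $a\in\Z_pgt^n$ and
$b\in\Z_pg't^n$. Being central, it is unchanged under conjugation by a lift of
$\mathrm{diag}(1,g,g^{-1})$. Thus it equals $[x_{12}(ag^{-1}),x_{21}(gb)]$, which
comes from the cyclic group $\la gg'\ra$.

Modulo boundaries, every Hochschild $1$-chain is a sum of chains $a\otimes\lambda$,
$a\otimes t$ and $a\otimes h$, with $a\in\Z_pgt^n$, $\lambda\in\Z_p$ and $g,h\in H$.
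Those of the first two kinds are cycles coming from $\la g\ra$. A cycle made of
chains of the third kind comes from
$$HH_1(\Z H,\Z_pH)\cong\bigoplus_{(g)}H_1(C_H(g);\Z_p),$$
where the sum is over conjugacy classes. This group is generated by the cycles
$\lambda gh^{-1}\otimes h$ with $gh=hg$, and these come from abelian subgroups.
\end{proof}

We now take $H$ trivial. In $K_2(\Z_p[[t]],t)$, put
$$b_m=\{1-t^m,t\},\qquad \eta_m=\{1-t^m,-1\}.$$
Then $mb_m=0$ and $2\eta_m=0$. Geller and Roberts \cite{GR} proved that
$K_2(\Z[t]/(t^n),t)\cong\bigoplus_{m=2}^n\Z/m$. Replacing $\Z$ by $\Z_p$ does not
change this group modulo $q$. Indeed, the relative $K$-theory with
$\Z/q$-coefficients is unchanged, by the Mayer--Vietoris sequence for completion and
its vanishing for nilpotent ideals in $\Z[1/p]$-algebras \cite{W81b}; and both
relative $K_1$-groups are torsion-free. By Proposition \ref{gen}, the elements
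$b_1,\dots,b_n$ generate $K_2(S_n(1),t)/q$. Counting orders gives the following.

\begin{corollary}\label{W}
The group $\W=\varprojlim_nK_2(\Z_p[t]/(t^n),t)/q$ is the product of the cyclic
groups generated by the $b_m$, and $b_m$ has order $\gcd(m,q)$ in $\W$.
\end{corollary}

We write $c_m:\W\to\Z/\gcd(m,q)$ for the coordinate at $b_m$.

\section{A congruence between transfer maps.}

Let $V$ be the map on $K$-theory induced by $t\mapsto t^p$, and let $F$ be the
corresponding transfer. Both act continuously on $\W$, since $\Z_p[t]/(t^{pn})$ is
free over the image of $\Z_p[t]/(t^n)$. The map
$K_2(\Z_p[[t]])\to K_2(\Z_p[[t]][1/t])$ is injective, because the transfer from
$K_2(\Z_p)$ in the localization sequence is zero. We may therefore compute with
Steinberg symbols and the projection formula, and we find
\begin{equation}\label{FV}
Vb_m=p\,b_{pm},\qquad Fb_{pm}=b_m+(p-1)\eta_m.
\end{equation}

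Let $\E\subset\W$ be the closed subgroup generated by the $\eta_m$. It is killed by
$2$, so it is zero when $p$ is odd. When $p=2$, the element $F\eta_m$ is $0$ for even
$m$ and $\eta_m$ for odd $m$, so $F\E\subset\E$. Moreover the relation
$\{1+t^m,-t^m\}=0$ gives $\eta_m=mb_{2m}+\eta_{2m}$, and hence
$\eta_m=\sum_{j\geq0}2^jm\,b_{2^{j+1}m}$. Thus, for every $p$,
\begin{equation}\label{Evan}
c_{pq}(\E)=0.
\end{equation}

For the rest of this section $H$ is a group of order $pq$, where $q\geq p$ is a power
of $p$. Put $\rho=\rho_H$, and define
$$\theta(x)=\begin{cases}q,&x^p=1,\\0,&x^p\neq1,\end{cases}\qquad\quad
\mu=(\theta,1)=\frac{\#\{x\in H:x^p=1\}}p.$$
Let $s$ be the number of subgroups $C\leq H$ of order $p$. Then $s\equiv1\bmod p$,
and comparing values shows that
\begin{equation}\label{theta}
\theta=\sum_C\Ind_C^H1-\frac{s-1}p\,\rho.
\end{equation}
In particular $\theta_*$ is defined.

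\begin{lemma}
If $p$ is odd and $H$ is not cyclic, then $\theta/p$ is the character of a virtual
$\Q H$-module.
\end{lemma}

\begin{proof}
By \eqref{theta}, an irreducible complex representation $Y$ has multiplicity
$\sum_C\dim Y^C-\frac{s-1}p\dim Y$ in $\theta$. Suppose that $\dim Y>1$, so that $p$
divides $\dim Y$. A central $C$ contributes $0$ or $\dim Y$, and the other $C$ fall
into conjugacy classes of size divisible by $p$. So $p$ divides the multiplicity.

If $\dim Y=1$, the sum counts the subgroups of order $p$ in the kernel of $Y$. This
kernel is non-trivial, so the sum is $1$ modulo $p$. Kulakoff's theorem
\cite[III.8]{Hu} gives $s\equiv1+p\bmod p^2$, and again $p$ divides the multiplicity.
Thus $\theta/p$ is a rational valued virtual character. The lemma follows, since
groups of odd prime power order have trivial Schur indices.
\end{proof}

Part (1) of the next proposition is a case of the congruences behind the integral
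logarithm of Oliver and Taylor \cite[Chapter 6]{Ol}. Parts (2) and (3) are the
analogues for $K_2$.

\begin{proposition}\label{cong}
\begin{enumerate}
\item For $\xi\in K_1(RH,t)$, the quotient $\rho_*\xi/V\theta_*\xi$ is a $q$-th power
in $1+t\Z_p[[t]]$.
\item For $\xi\in K_2(RH,t)$, the image of $F\rho_*\xi-\theta_*\xi$ in $\W$ lies in
$\E$. It is zero if $H$ is not cyclic.
\item If $p$ is odd and $H$ is not cyclic, then $\rho_*\xi=V(\theta/p)_*\xi$ in $\W$
for all $\xi\in K_2(RH,t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each assertion can be tested modulo powers of $t$. Each such test depends only on the
image of $\xi$ in $K_*(S_n(H),t)/q$, for some $n$. So it suffices to check the
generators of Proposition \ref{gen}.

Let $B\neq1$ be an abelian subgroup, of index $d$. Let $B[p]$ be its subgroup of
elements killed by $p$, and put $\bar B=B/B[p]$. Then
\begin{equation}\label{restr}
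\rho|_B=d\,\rho_B,\qquad \theta|_B=d\,\frac{|B[p]|}p\,\rho_{\bar B}.
\end{equation}

For (1), let $\xi=1-gt^m$, where $g$ has order $o$. If $g=1$, both $\rho_*\xi$ and
$V\theta_*\xi$ are $q$-th powers. Otherwise, \eqref{restr} for $B=\la g\ra$ shows
that both equal $(1-t^{mo})^{d}$.

For (2) and (3), first let $\xi=\{1-gt^m,t\}$ and $B=\la g\ra$. Then
$(\rho_B)_*\xi=b_{mo}$. Next let $\xi=\{1-gt^m,h\}$ and $B=\la g,h\ra$. Put
$r=[B:\la g\ra]$ and write $h^r=g^\tau$. The transfer of $\xi$ from $B$ to
$\la g\ra$ is $\{1-gt^m,(-1)^{r-1}g^\tau\}$, and the Steinberg relation gives
$\{1-gt^m,g\}=-m\{1-gt^m,t\}$. So for both kinds of generator,
\begin{equation}\label{tr}
(\rho_B)_*\xi=c\,b_{mo}+(r-1)\eta_{mo},
\end{equation}
where $c=r=1$ for the first kind and $c=-m\tau$ for the second. The same formula
computes $(\rho_{\bar B})_*\xi$ from the images of $g$ and $h$ in $\bar B$.

\vskip 5pt

\noindent{\bf Case 1: $g=1$.} For a generator of the first kind, the elements
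$\rho_*\xi=pq\,b_m$, $\theta_*\xi=q\,b_m$ and $V(\theta/p)_*\xi=q\,b_{pm}$ all vanish
in $\W$. For the second kind we may assume that $h\neq1$, and take $c=0$. Then
$\rho_*\xi$ and $\theta_*\xi$ lie in $d\E$, which is zero unless $H$ is the cyclic
group $B$. In (3), both sides lie in $\E=0$.

\vskip 5pt

\noindent{\bf Case 2: $g\neq1$ and $B$ is cyclic.} Passing to $\bar B$ divides $o$ by
$p$ and preserves $r$ and $c$. Hence
$$\rho_*\xi\equiv dc\,b_{mo},\qquad\theta_*\xi\equiv dc\,b_{mo/p}\pmod{d\E}.$$
By \eqref{FV}, $F\rho_*\xi-\theta_*\xi$ lies in $d\E$, which is again zero unless
$H=B$. In the situation of (3), $p$ divides $d$ and
$(\theta/p)_*\xi=(d/p)c\,b_{mo/p}$. Applying $V$ gives $\rho_*\xi$.

\vskip 5pt

\noindent{\bf Case 3: $B$ is not cyclic.} Now $|B[p]|=p^2$, and passing to $\bar B$
divides both $o$ and $r$ by $p$. If $h^{r/p}=g^{\bar\tau}$ in $\bar B$, then
$h^r=g^{p\bar\tau}$ in $B$. With $\bar c=-m\bar\tau$, we obtain
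$$\rho_*\xi=pd\bar c\,b_{mo}+d(r-1)\eta_{mo},\qquad \theta_*\xi=pd\bar c\,b_{mo/p}.$$
Since $p\E=0$ and $F\eta_{mo}=0$, this gives $F\rho_*\xi=\theta_*\xi$. In the
situation of (3), $(\theta/p)_*\xi=d\bar c\,b_{mo/p}$, and applying $V$ gives
$\rho_*\xi$.
\end{proof}

\section{The Nil-groups of finite groups.}

We apply $\sigma_G$ to the symbols $z_m=\{1-pt^m,t\}\in K_2(R,t)$. Let $M_l$ be the
number of monic irreducible polynomials of degree $l$ over $\mathbb F_p$. Then
\begin{equation}\label{neck}
1-pt=\prod_{l\geq1}(1-t^l)^{M_l},\qquad\text{so that}\qquad
z_m=\sum_{l\geq1}M_l\,b_{ml}\ \text{ in }\W.
\end{equation}
We have $M_1=p$, while $M_p=p^{p-1}-1$ is prime to $p$. For odd $p$, the number
$M_{p^2}=(p^{p^2}-p^p)/p^2$ is divisible by $p$. For $p=2$ we have $M_4=3$ and
$M_8=30$.

\subsection{The exponent.}
We prove parts (1) and (2) of Theorem \ref{nil}. Let $H$ be a Sylow $p$-subgroup of
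$G$, and assume that it has order $pq$ with $q\geq p$. In view of Corollary
\ref{upper}, it is enough to find in each Nil-group an element of finite order
divisible by $q$.

For $NK_0$, take $z=1-pt$. If $\sigma_H(z^{q/p})=0$, then Lemma \ref{swan}(3) and
Proposition \ref{cong}(1) show that $(z/(Vz)^\mu)^{q/p}$ is a $q$-th power. Every
element of $1+t\Z_p[[t]]$ is uniquely a product of $p$-adic powers of the $1-t^l$. In
our element, $1-t^p$ has exponent $(q/p)(M_p-\mu p)$, which is not divisible by $q$.
So $\sigma_H(z)$ has order $q$. By Lemma \ref{swan}(1), $q$ divides the order of
$\sigma_G(z)$.

For $NK_1$, let $z\in K_2(R,t)$ be any element congruent to $z_{pq}$ modulo $\E$. If
$(q/p)\sigma_H(z)=0$, then Lemma \ref{swan}(3) and Proposition \ref{cong}(2) give
$(q/p)(Fz-\mu z)\in\E$. But by \eqref{FV}, \eqref{Evan} and \eqref{neck},
$$c_{pq}(Fz-\mu z)=M_p-\mu p,$$
which is a unit of $\Z/q$. This contradicts \eqref{Evan}. So $\sigma_H(z)$ has order
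$q$, and (1) follows.

Now let $\alpha$ have order $r$. The idempotent $e_G$ commutes with $t$ in the
twisted polynomial ring, so the formula $\partial(ze_G)$ also defines a map
$\sigma_{G,\alpha}:K_2(R,t)\to NK_1(\Z G,\alpha)$. The proof of Lemma \ref{swan}(2)
applies to it, so $x=\sigma_{G,\alpha}(z_{rpq})$ has finite order. The ring
$\Z G_\alpha[t]$ is finite free over the untwisted polynomial ring $\Z H[t^r]$.
Restriction to this subring sends $x$ to $\sigma_H(z)$, where $z$ is the transfer of
$z_{rpq}$ along $t\mapsto t^r$. By the projection formula,
$z=\{1-pt^{pq},(-1)^{r-1}t\}$, which is congruent to $z_{pq}$ modulo $\E$. So $q$
divides the order of $x$, which proves (2).

\subsection{The order of $z_m$.}
The smaller cyclic summands come from small values of $m$. We need an upper bound for
the order of $z_m$ which holds before completing at $t$. Relations of this kind are
familiar from Kurihara's exponential map \cite{Ku}; we give a direct proof.

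\begin{lemma}\label{order}
For all $m$ and $N$, the image of $z_m$ in $K_2(R/p^N)$ is killed by $pm$ if $p$ is
odd, and by $4m$ if $p=2$. The same integers therefore kill $\sigma_G(z_m)$.
\end{lemma}

\begin{proof}
We work in the subgroup of $K_2(R/p^N)$ killed by $p^N$. The maps $V_l$ induced by
$t\mapsto t^l$ make it a module over the commutative ring
$\Lambda=\Z_{(p)}[V_2,V_3,\dots]$. Let $\mathfrak m=(p,V_p)\subset\Lambda$, and put
$$x=\{\exp(p^2t),t\},\qquad y=\{\exp(p^2t),p^2\}=2\{\exp(p^2t),p\}.$$
We claim that $M=\Lambda x+\Lambda y$ is zero.

For $u=(1-p^nt)^c$, the Steinberg relation gives $\{u,t\}+n\{u,p\}=0$. We use this for
$(n,c)=(2,1)$, and also for $(n,c)=(1,p)$ if $p$ is odd, or $(n,c)=(3,1)$ if $p=2$.
Expand $u=\prod_l\exp(-cp^{nl}t^l/l)$; only finitely many factors matter modulo
$p^N$. For $a\in\Z_{(p)}$ we have $\{\exp(lap^2t^l),t\}=aV_lx$. The relation therefore
reads
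$$\sum_{l\geq1}\Big(\frac{c\,p^{nl-2}}{l^2}\,V_lx+\frac{nc\,p^{nl-2}}{2l}\,V_ly\Big)=0.$$
For our choices of $(n,c)$, all coefficients lie in $\Z_{(p)}$. Every term with
$l\geq2$ lies in $\mathfrak mM$, since either $p\mid l$ or its coefficients are
divisible by $p$. So modulo $\mathfrak mM$ we have $x+y=0$, together with $x+y/2=0$
if $p$ is odd, or $2x+3y=0$ if $p=2$. Hence $M=\mathfrak mM$.

In the relation for $(2,1)$, the total coefficient of $y$ lies in $1+p\Lambda$, so
$M=\Lambda x$. Also $V_p^Nx=p^N\{\exp(p^2t^{p^N}),t\}=0$. Thus $\mathfrak m$ acts
nilpotently on $M$, and $M=0$.

Now write $(1-pt)^p=\exp(p^2w)$ with $w\in tR$. Since $z_1=-\{1-pt,p\}$, the element
$2pz_1=-\{(1-pt)^p,p^2\}$ is the image of $-y$ under $t\mapsto w$. So it vanishes.
Finally $mz_m=V_mz_1$, and the last assertion follows from Lemma \ref{swan}(2).
\end{proof}

\subsection{Cyclic summands.}
We will use the following observation. Suppose that $x\in NK_1(\Z G)$ is killed by
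$q=p^j$, and that its restriction to a subgroup $H$ of order $pq$ has order $q$. As
$NK_1(\Z H)$ has exponent $q$, it retracts onto the subgroup generated by $\res_Hx$.
Hence $x$ generates a direct summand $\Z/q$ of $NK_1(\Z G)$.

\begin{proposition}\label{summ}
Let $H\leq G$ have order $pq$, where $q\geq p$ is a power of $p$. If $p=2$, assume
that $q\geq4$ and that $H$ is dihedral or generalized quaternion. Then $\Z/q$ is a
direct summand of $NK_1(\Z G)$.
\end{proposition}

\begin{proof}
Take $z=z_{q/p}$ if $p$ is odd, and $z=z_{q/4}$ if $p=2$. Lemma \ref{order} gives
$q\sigma_G(z)=0$. By the observation and Lemma \ref{swan}(1), it remains to show that
$(q/p)\sigma_H(z)\neq0$. Define $w\in\W$ by $w=z-(\mu/p)Vz$ if $p$ is odd and $H$ is
not cyclic, and by $w=Fz-\mu z$ otherwise. If $(q/p)\sigma_H(z)$ were zero, Lemma
\ref{swan}(3) and Proposition \ref{cong} would give $(q/p)w=0$. But $c_q(w)$ is a
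unit of $\Z/q$:
\begin{itemize}
\item if $p$ is odd and $H$ is not cyclic, $c_q(w)=M_p-\mu M_1$;
\item if $p$ is odd and $H$ is cyclic, $\mu=1$ and $c_q(w)=M_{p^2}-M_p$;
\item if $p=2$, then $\mu$ is $q/2+1$ or $1$, and so is odd. As $q\geq4$, the values
of $c_q$ on $\E$ are even. Thus $c_q(w)\equiv M_8-\mu M_4\equiv1\bmod2$.\qedhere
\end{itemize}
\end{proof}

For $p=2$ this leaves the summand $\Z/2$, which we detect by evaluating at $t=1$. The
argument follows the method used to compute $SK_1$ of group rings in \cite{Ol}.

\begin{proposition}\label{two}
If $G$ has a non-abelian subgroup $H$ of order $8$, then $\Z/2$ is a direct summand
of $NK_1(\Z G)$.
\end{proposition}

\begin{proof}
Let $Q=H^{ab}\cong(\Z/2)^2$. Define $\lambda:K_2(\Q_2H)\to\{\pm1\}$ to be the
product, over the four characters $\chi$ of $Q$, of $\chi_*$ followed by the $2$-adic
Hilbert symbol.

\vskip 5pt

\noindent{\bf Claim:} $\lambda$ is trivial on the image of $K_2(\Z_2H)$.

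\vskip 5pt

On this group $\lambda$ factors through $K_2(\Z_2Q)$. As $\Z_2Q$ is a commutative
local ring, its $K_2$ is generated by Steinberg symbols $\{u,v\}$ \cite{DS}. For a
unit $u=\sum a_gg$, put $u_0=\sum a_g$ and $\bar u=\prod g^{a_g}\in Q$. Then
$\chi(u)\equiv u_0\chi(\bar u)\bmod4$. The Hilbert symbol of two $2$-adic units is
$-1$ exactly when both are $-1$ modulo $4$. So $\lambda\{u,v\}$ records the parity of
the number of solutions $\chi$ of two affine equations on $\mathbb F_2^2$. It is $-1$
exactly when $\bar u$ and $\bar v$ form a basis of $Q$.

The Dennis trace, followed by the augmentation of the coefficients, is a
multiplicative map $K_*(\Z_2Q)\to H_*(Q;\Z_2)$. It sends $\{u,v\}$ to
$\bar u\wedge\bar v\in H_2(Q;\Z_2)\cong\Z/2$, so in degree two it agrees with
$\lambda$. By naturality of the trace, $\lambda$ factors on $K_2(\Z_2H)$ through
$H_2(H;\Z_2)\to H_2(Q;\Z_2)$. This map is zero, because the next map
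$H_2(Q;\Z)\to[H,H]$ in the five-term exact sequence is an isomorphism. This proves
the Claim.

\vskip 5pt

For a ring $S$, let $T(S)$ be $\pi_1$ of the homotopy fiber of $K(S)\to K(S[1/2])$.
The map $K_1(\Z_2H)\to K_1(\Q_2H)$ is injective, since $H$ has an abelian normal
subgroup with cyclic quotient \cite[Corollary 7.2]{Ol}. So $T(\Z_2H)$ is the cokernel
of $K_2(\Z_2H)\to K_2(\Q_2H)$, and $\lambda$ is defined on it. Since $\Z[1/2]H$ is
regular, $NK_1(\Z H)$ is identified with the kernel of evaluation at $0$ on
$T(\Z H[t])$. Evaluation at $t=1$ now gives a homomorphism
$$NK_1(\Z G)\xrightarrow{\res}NK_1(\Z H)\to T(\Z_2H)\xrightarrow{\ \lambda\ }\{\pm1\}.$$
The element $\sigma_G\{1-2t,-1\}$ is killed by $2$, and it is sent to
$\lambda(\{-1,-1\}e_H)=-1$. It therefore generates a direct summand.
\end{proof}

We can now prove Theorem \ref{nil}(3). The group $NK_1(\Z G)$ is countable and has
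finite exponent, so it is a direct sum of cyclic groups. By \cite[Theorems B and
C]{LPW}, every cyclic summand occurs with infinite multiplicity. Let $p^k$ be the
order of a Sylow $p$-subgroup. By part (1), $\Z/p^j$ does not occur for $j\geq k$,
$j\geq1$, and it does occur for $j=k-1$. For odd $p$, Proposition \ref{summ} supplies
all smaller $j$. For $p=2$ there is nothing more to prove if $k\leq2$. Otherwise, each
of the listed $2$-groups contains a non-abelian group of order $8$, and a dihedral or
generalized quaternion group of order $2^{j+1}$ for $2\leq j<k-1$. Propositions
\ref{summ} and \ref{two} finish the proof. \qed

\section{The Whitehead groups.}

We return to the reflection group $\Gamma$. By \cite[Section 3]{LO} and
\cite[Section 2.4]{LMO}, the group $Wh(\Gamma)$ is the direct sum of a term coming
from the finite subgroups and of the cokernels
$H_1^U(E_{\mathcal{FIN}}(U)\to*)$. Here $U$ runs over the conjugacy classes of
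infinite stabilizers of geodesics. The cokernel in the last assertion of Theorem
\ref{main} is the corresponding sum in degree $0$.

\subsection{Stabilizers of geodesics.}
Let $U$ be infinite virtually cyclic, with maximal finite normal subgroup $G$. Either
$U$ or its canonical subgroup of index two has the form $G\rtimes_\alpha\Z$. By
\cite{DKR} and \cite{DQR},
\begin{equation}\label{vc}
H_i^U(E_{\mathcal{FIN}}(U)\to*)\cong
\begin{cases}NK_i(\Z G,\alpha)\oplus NK_i(\Z G,\alpha^{-1}),&U/G\cong\Z,\\
NK_i(\Z G,\alpha),&U/G\cong D_\infty.\end{cases}
\end{equation}
When $U$ is the stabilizer of a geodesic, $G$ is its pointwise stabilizer. If
$|G|\leq2$, the cokernel vanishes for $i=0,1$. Otherwise we may assume that the
geodesic contains a periodic edge $e$ of $P$, and then $G=D_{m_e}$.
\begin{itemize}
\item If $m_e=2$, then $\alpha$ fixes the rotation, so it is trivial or exchanges the
two reflections. By \eqref{vc}, $NK_i(\Z D_2,\alpha)$ is then the cokernel for
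$D_2\times D_\infty$ or for $(D_2\times\Z/2)*_{D_2}D_4$. For $i=0,1$, both are
$\bigoplus_\infty\Z/2=\A(\epsilon(4))$ by \cite[Section 6]{LO}.
\item If $m_e=3$, then $\alpha$ is inner, and $NK_i(\Z D_3)=0$.
\item If $m_e\geq4$, note that $e$ is compact, since a geodesic ending at a cusp has
finite stabilizer. The stabilizer of an endpoint is $D_{m_e}\times\Z/2$,
$S_4\times\Z/2$ or $A_5\times\Z/2$. In each case it contains a central involution
reversing the geodesic. So $U\cong D_{m_e}\times D_\infty$, and the cokernel is
$NK_i(\Z D_{m_e})$.
\end{itemize}
By Theorem \ref{nil}, in every case the cokernel is $\A(\epsilon(2m_e))$ for $i=1$,
and it has exponent $\epsilon(2m_e)$ for $i=0$. Since
$\A(a)\oplus\A(b)\cong\A(\lcm(a,b))$, these terms add up to $\A(N)$ in degree $1$,
and to a group of exponent $N$ in degree $0$.

\subsection{The spectral sequence.}
The remaining term was analyzed in \cite[Section 7]{LO} and \cite[Section 4]{LMO}. We
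recall why it is $\Z^r$. It is computed by Quinn's spectral sequence. The $E^2$-term
is the homology of $P$, truncated at its ideal vertices, with coefficients in the
groups $Wh$, $\tilde K_0$ and $K_{-1}$ of the cell stabilizers. Only edges and
vertices contribute. Put $w(m)=\lfloor m/2\rfloor+1-\delta(m)$. We use the following
facts from \cite[Sections 5 and 7]{LO} and \cite[Section 3]{LMO}:
\begin{itemize}
\item $Wh(D_m)\cong\Z^{w(m)}$ and $Wh(D_m\times\Z/2)\cong\Z^{2w(m)}$, while
$Wh(S_4)$ and $Wh(S_4\times\Z/2)$ vanish;
\item $Wh(D_5)\to Wh(A_5\times\Z/2)\cong\Z^2$ is split injective;
\item $\tilde K_0(\Z D_m)=0$ for $m\leq6$.
\end{itemize}
Thus for $Wh$ and $\tilde K_0$, only the edges with $m_e=5$ or $m_e\geq7$ have
non-zero coefficients. These edges are compact and pairwise disjoint, and every vertex
with non-zero $Wh$ is an endpoint of one of them. The map from such an edge to either
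endpoint is split injective; for an endpoint with stabilizer $D_{m_e}\times\Z/2$, use
the retraction onto $D_{m_e}$. Hence $E^2_{1,0}=0$, and $E^2_{0,1}$ is free of rank
$\sum_e(4w(m_e)-w(m_e))=r$. This completes the proof of Theorem \ref{main}. \qed

\vskip 5pt

Among the 32 simplex groups, the seven whose Whitehead group was left undetermined in
\cite{LO} are those having a compact edge with $m_e=4$. For all of them $N=4$.

\renewcommand{\arraystretch}{1.6}
\begin{equation*}
\begin{array}{|c|c|}
\hline \Gamma & Wh(\Gamma)\\
\hline\hline {[4,3,5]},\ [(3,4,3,5)] & \Z^3\oplus\bigoplus_\infty(\Z/2\oplus\Z/4)\\
\hline {[(3^3,4)]},\ [(3,4)^{[2]}] & \bigoplus_\infty(\Z/2\oplus\Z/4)\\
\hline {[4,3,6]},\ [4,3^{[3]}],\ [(3,4,3,6)] & \bigoplus_\infty(\Z/2\oplus\Z/4)\\
\hline
\end{array}
\end{equation*}

\centerline{\bf Table 1: The remaining Whitehead groups of simplex groups.}

\vskip 10pt

\subsection{Word hyperbolic groups.}
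Theorem \ref{nil}(2) also has a consequence for cocompact hyperbolic reflection
groups in every dimension, and indeed for all word hyperbolic groups.

\begin{corollary}
The Whitehead group of a word hyperbolic group is finitely generated if and only if
every finite subgroup with infinite centralizer has square-free order.
\end{corollary}

\begin{proof}
By \cite{BLR} and \cite{JL}, the Whitehead group is the sum of a term coming from the
finite subgroups and of the groups \eqref{vc} with $i=1$, for $U$ running over the
conjugacy classes of maximal infinite virtually cyclic subgroups. The first term is
finitely generated, as there is a cocompact classifying space for proper actions. If
$|G|$ is square-free, then $NK_1(\Z G,\alpha)=0$ by \cite{JR}. Otherwise this group is
non-zero by Theorem \ref{nil}(2), and so it is infinitely generated by
\cite[Theorem A]{LPW}.

Each of these groups $G$ has infinite centralizer. Conversely, a finite subgroup with
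infinite centralizer commutes with an element of infinite order. It then lies in the
maximal finite normal subgroup of the group $U$ containing that element.
\end{proof}

\section{Appendix: two examples.}

\subsection{The group $[4,3,5]$.}
The simplex is compact, so all six edges are periodic. Their labels $m_e$ are
$4,3,5,2,2,2$, and the corresponding numbers $\epsilon(2m_e)$ are $4,1,1,2,2,2$. So
$N=4$. Only the label $5$ contributes to $r$, and $r=3$. The elements of order $4$
come from the edge labelled $4$. Inside its contribution $NK_1(\Z D_4)$, the element
$\sigma_{D_4}\{1-2t,t\}$ generates a summand $\Z/4$, and $\sigma_{D_4}\{1-2t,-1\}$
generates a summand $\Z/2$.

\subsection{The group $[(3,4,3,6)]$.}
This simplex has two ideal vertices. Its only compact edge has label $4$, so $N=4$.
All labels lie in $\{2,3,4,6\}$, so $r=0$. The whole Whitehead group is therefore one
copy of $NK_1(\Z D_4)\cong\bigoplus_\infty(\Z/2\oplus\Z/4)$.

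\end{document}
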